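\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}

\title{Optimal Coresets for Vandermonde Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many rows are needed to sparsify $\ell_p$ regression on an $n\times d$ Vandermonde matrix with arbitrary real nodes and an arbitrary response vector. Meyer, Musco, Musco, Woodruff and Zhou gave the bound $O(p^2d\eps^{-3}\log^2n)$. We give an algorithm that keeps $O(d/\eps)$ rows for every $p\in[1,\infty]$ and runs in time $O(n\log^3n)+d\poly(1/\eps)$, with constants independent of $p$. No smaller size works for all $p$. For each fixed $p$ and all $d\ge3$ we also find the optimal size up to a constant factor. It is $d(\eps^{-2}\log(1/\eps))^{2/(2p+3)}$ when $p$ is finite and not an even integer, $d$ when $p$ is even, and $d\sqrt{\eps^{-1}\log(1/\eps)}$ when $p=\infty$. As a consequence, every compact subset of the real line has an optimal polynomial mesh.
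\end{abstract}

\section{Introduction}
Let $\bA\in\R^{n\times d}$, $\bb\in\R^n$ and $p\in[1,\infty]$. In $\ell_p$ regression one minimizes $\|\bA\bx-\bb\|_p$ over $\bx\in\R^d$. When $n$ is much larger than $d$, it is useful to discard most of the rows first. An \emph{$\eps$-coreset} of size $m$ is a matrix $\bS\in\R^{m\times n}$ that selects and rescales $m$ rows so that
\[
(1-\eps)\|\bA\bx-\bb\|_p\le\|\bS\bA\bx-\bS\bb\|_p\le(1+\eps)\|\bA\bx-\bb\|_p\qquad\text{for all }\bx\in\R^d .
\]
Any $(1+\eps)$-approximate solution of the small problem is then a $(1+O(\eps))$-approximate solution of the original one.

For general matrices and $p>2$, coresets need about $d^{p/2}$ rows. Polynomial fitting is easier. There $\bA$ is a Vandermonde matrix, with rows $(1,t_i,\dots,t_i^{d-1})$ for real nodes $t_i$. The main theorem of Meyer, Musco, Musco, Woodruff and Zhou \cite{MMMWZ22} gives such inputs a coreset of size $O(p^2d\eps^{-3}\log^2n)$. They construct it and solve the regression in time $O(n\log^3n)+d^{0.5+\omega}\poly(p,1/\eps,\log n)$, where $\omega$ is the matrix multiplication exponent. For $p=\infty$ they obtain size $O(d\eps^{-5}\log^4n)$. Their method raises the residual to a power close to $p$, which multiplies the dimension by about $p^2$. We show that this loss is avoidable, as is the dependence on $n$, and we find the correct dependence on $\eps$.

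\subsection{Our Contributions}
Our first result is a single bound for all norms.

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty]$ and $\eps\in(0,1)$, let $\bA\in\R^{n\times d}$ be Vandermonde, and let $\bb\in\R^n$. In time $O(n\log^3n)+d\poly(1/\eps)$, Algorithm~\ref{alg:main} computes a matrix $\bS$ with $O(d/\eps)$ rows that is an $\eps$-coreset with probability at least $1-100^{-d}$. All constants are absolute.
\end{theorem}

Time means the expected number of operations on real numbers, including exponentials, logarithms and random draws. We make no claim about bit complexity or numerical stability.

Our second result gives the optimal size. Let $m_p(d,\eps)$ be the least $m$ such that every Vandermonde instance with $d$ columns, and any number of rows, has an $\eps$-coreset of size at most $m$.

\begin{theorem}\label{thm:tight}
For every $d\ge3$ and $0<\eps\le\eps_0(p)$,
\[
m_p(d,\eps)=
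\begin{cases}
\Theta_p\Big(d\,\big(\eps^{-2}\log\frac1\eps\big)^{2/(2p+3)}\Big)&\text{if $1\le p<\infty$ is not an even integer},\\[3pt]
\Theta_p(d)&\text{if $p$ is an even integer},\\[3pt]
\Theta\Big(d\,\big(\eps^{-1}\log\frac1\eps\big)^{1/2}\Big)&\text{if }p=\infty.
\end{cases}
\]
Moreover, $\sup_pm_p(d,\eps)=\Theta(d/\eps)$ for $\eps$ below an absolute constant. In the first and third cases the size is attained in time $O(n\log^3n)+O_p(d\,\eps^{-O_p(1)})$.
\end{theorem}

The even case is a standard use of Carath\'eodory's theorem and is listed for completeness. For $p=1$ the optimal size is $d\eps^{-4/5}\log^{2/5}(1/\eps)$. The hypothesis $d\ge3$ is needed, since for $d=2$ the first bound holds without its logarithm \cite{Li26}. We do not determine how the constants in $\Theta_p$ depend on $p$. Table~\ref{tab:results} compares our bounds with earlier ones.

\begin{table}[ht]
\centering
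\begin{tabular}{l|l|l}\hline
Rows & Range & Reference\\\hline
$O(p^2d\eps^{-3}\log^2n)$ & $p<\infty$ & \cite{MMMWZ22}\\
$O(d\eps^{-5}\log^4n)$ & $p=\infty$ & \cite{MMMWZ22}\\
$O(d(p^2+\eps^{-2}))$ & integer $p$ & \cite{MMMWZ22} with \cite{RR26}\\
$O_{d,p}(\eps^{-2d/(d+1+2p)})$ & fixed $d$ and $p<\infty$ & \cite{Li26}\\\hline
$\Theta(d/\eps)$ & worst case over $p$ & Theorems~\ref{thm:main}, \ref{thm:tight}\\
$\Theta_p(d(\eps^{-2}\log\frac1\eps)^{2/(2p+3)})$ & fixed $p<\infty$, not even & Theorem~\ref{thm:tight}\\
$\Theta(d(\eps^{-1}\log\frac1\eps)^{1/2})$ & $p=\infty$ & Theorem~\ref{thm:tight}\\\hline
\end{tabular}
\caption{Coreset sizes for Vandermonde regression.}\label{tab:results}
\end{table}

\subsection{Overview of our Techniques}
We delete a constant fraction of the rows in each round. A round therefore has to understand only a constant fraction of the input.

\paragraph{A rational partition of unity.}
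We split the sorted nodes into $d$ blocks and attach a multiplier to each block. The multiplier equals one on its block, and the absolute values of all the multipliers sum to at most two at every node. Their products with residuals lie in a space of dimension $4d$, whatever $p$ is. The Lewis weights of this space give a Euclidean norm that controls the residual on a typical block, with only a constant loss.

\paragraph{The rows follow a short curve.}
In this Euclidean norm, evaluation at $t$ traces a rational curve of degree $O(d)$. By Crofton's formula its length and total curvature are $O(d)$, hence $O(1)$ on a typical block. In the arc length $u$, each residual looks like $\phi(u)+sy$ for a smooth function $\phi$. This reduces the problem to thinning planar point sets.

\paragraph{Thinning in the plane.}
For large $p$ we preserve a short list of exponential moments. The list is short because only a few locations matter for each slope. For fixed $p$ we preserve local polynomial moments and let the errors near the zero set cancel at random.

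\paragraph{Why the logarithm is necessary.}
For fixed $p$, a union bound costs a factor $\sqrt{\log(1/\eps)}$ in the error. We show that this loss is real. Parabolas give a nearly isotropic family of test vectors whose inner products have a small fourth moment. A Hermite expansion then shows that the weight changes which pass all these tests have small volume.

\subsection{Related Work}
Fast Vandermonde regression was studied in \cite{ASW13,SW19} before \cite{MMMWZ22}. The query complexity of polynomial regression on an interval is treated in \cite{MMMWZ23}. Our algorithm reads all of $\bb$.

For general $D$-dimensional spaces, Reis and Rothvoss \cite{RR26} obtain $O(D/\eps^2)$ rows when $p=1$. Pellegrino and Teixeira \cite{PT26} obtain $O_{p,\sigma}(D^{p/2}\eps^{-2-\sigma})$ rows for $p>2$ and any $\sigma>0$. For integer $p$, the $p$th powers of Vandermonde residuals span a space of dimension $O(p^2d)$. Applying \cite{RR26} to that space gives the third line of Table~\ref{tab:results}. In fixed dimension $D$ and for non-even $p$, the optimal size is $\Theta_{D,p}(\eps^{-2(D-1)/(D+2p)})$, by work that runs from \cite{BLM89,BL88,Mat96} to \cite{LLW23,Sie25,Li26}. Theorem~\ref{thm:tight} shows that Vandermonde regression of any degree has the exponent of $D=3$.

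Several of our tools are borrowed. Repeated halving after a change of density is classical \cite{Tal90}. Matching moments in cells and then applying concentration goes back to Bourgain and Lindenstrauss \cite{BL88}. Discretizing the sum of a position and a slope is the method of Dudley \cite{Dud74} and of Bronshtein and Ivanov \cite{BI75}. Our partial coloring is that of Rothvoss \cite{Rot17}. Volume lower bounds are standard in discrepancy theory \cite{DNTT18}. Wengiel \cite{Wen26} uses smoothed test functions and a Gaussian entropy argument to obtain the sharp logarithmic factor for axis-parallel boxes.

\subsection{Preliminaries on Lewis Weights and Rational Curves}
Let $\cP_d$ denote the real polynomials of degree less than $d$. Given row weights $\lambda_i>0$, initially all one, a pair $f=(q,s)\in\cP_d\times\R$ has \emph{residuals} $f_i=\lambda_i(q(t_i)+sb_i)$, and $\|f\|_p$ is their $\ell_p$ norm. By homogeneity and continuity, a coreset preserves $\|f\|_p$ for every $s$, including $s=0$. We first note that coresets are stable under perturbation.

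\begin{lemma}\label{lem:stable}
Let $\bB,\bB'$ have $n$ rows, with $\|\bB z\|_\infty\ge\sigma\|z\|_1$ for all $z$ and with $\mathbf 1$ in the range of $\bB'$. Suppose that their entries differ by at most $\eps\sigma/(10n)$. If a sampling and rescaling matrix $\bS$ preserves the $\ell_p$ norm within $1\pm\eps$ on the range of $\bB'$, then it does so within $1\pm2\eps$ on the range of $\bB$.
\end{lemma}
\begin{proof}
We have $\|\bS\mathbf1\|_p\le2n$. Hence both $\|(\bB-\bB')z\|_p$ and $\|\bS(\bB-\bB')z\|_p$ are at most $\eps\|\bB z\|_p/5$.
\end{proof}

\begin{lemma}[Lewis weight overestimates \cite{CP15,CCLY19,JLS22}]\label{lem:lewis}
Let $\bM\in\R^{n\times D}$ have rank $D$ and no zero row, and let $p\in[1,\infty]$. From $O(\log n)$ leverage score computations on row rescalings of $\bM$, one obtains $w_i>0$ with $\sum_iw_i=O(D)$ such that every $g$ in the range of $\bM$ satisfies
\[
|g_i|\le Cw_i^{1/p}\|g\|_w,\qquad\text{where }\|g\|_w^2=\sum_iw_i^{1-2/p}g_i^2 .
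\]
The constants are absolute.
\end{lemma}
The inequality says that $\tau_i(w)\le C^2w_i$, where $\tau(w)$ is the vector of leverage scores of $\operatorname{diag}(w)^{1/2-1/p}\bM$. For $p\le2$ one uses the iteration of \cite{CP15}. For $p\ge2$ one averages $\lceil\log n\rceil$ iterates of $w\mapsto\tau(w)$, starting at $(D/n)\mathbf1$. The function $\log(\tau_i(w)/w_i)$ is convex and its values at the iterates telescope, so the bound is uniform in $p$.

A curve is \emph{rational of degree $D\ge1$} if it is a vector polynomial divided by a scalar polynomial, both of degree at most $D$. A bounded rational curve extends smoothly to all of $\R$.

\begin{lemma}\label{lem:curve}
Let $c$ be a rational curve of degree $D$ on the unit sphere of a Euclidean space.
\begin{enumerate}
\item[(a)] Its length is at most $\pi D$. The turning angles of any inscribed polygon sum to at most $2\pi D$.
\item[(b)] For an integer $r\ge1$ and $\theta\in(0,1)$, the line splits into $O_r(D/\theta)$ intervals, on each of which $c$ stays within $\theta^r$ of a subspace of dimension at most $r$.
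\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use the formulas of Crofton and Milnor \cite{Mil50}. For a Gaussian vector $\xi$, the length is $\pi$ times the expected number of zeros of $\ip\xi c$, and there are at most $D$ zeros. The total turning is $\pi$ times the expected number of sign changes in the sequence $\ip{\xi}{c(t_{i+1})-c(t_i)}$. This is at most the number of sign changes of $\ip\xi{c'}$, which is at most $2D$.

(b) We may assume that $c$ spans more than $r$ dimensions. Then $c,c',\dots,c^{(r)}$ are independent outside a finite set. For $l\le r+1$ let $P_l(t)$ be the orthogonal projection onto the span of $c(t),\dots,c^{(l-1)}(t)$. This is a rational curve of degree $O_r(D)$ with constant Frobenius norm. By (a), we can cut $\R$ into $O_r(D/\theta)$ intervals on which every $P_l$ has length at most $\theta$.

Fix $t_0$ in one interval and put $Q=I-P_r(t_0)$. For $l\le r$ we have $QP_l(t_0)=0$ and $P_l'=P_{l+1}P_l'$. Integrating gives $\sup\|QP_l\|\le\theta\sup\|QP_{l+1}\|$ on the interval, in operator norm. Hence $\|Qc\|=\|QP_1\|\le\theta^r$.
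\end{proof}

\section{\texorpdfstring{$\ell_p$}{Lp} Regression on Vandermonde Matrices}\label{sec:main}
We may assume that $n\ge Cd$ for a large constant $C$. We first put the input in general position. Reduce $d$ to the number of distinct nodes if that is smaller. If $\bb$ is in the range of $\bA$, replace it by a random vector. Now $\bB=[\bA,\bb]$ has full column rank, and the determinant and trace of $\bB^\top\bB$ give an explicit $\sigma$ for Lemma~\ref{lem:stable}. Perturb the nodes and $\bb$ at random within the tolerance of that lemma, and halve $\eps$. Almost surely the nodes are distinct and any $4d$ of the vectors $(t_i^l,b_it_i^l)_{0\le l<2d}$ are independent. Indeed, their determinant is a nonzero polynomial, as the choice $b_i=t_i^{2d}$ shows.

Algorithm~\ref{alg:main} repeats the following lemma. Within a round, $n$ denotes the current number of rows.

\begin{lemma}[One round]\label{lem:round}
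There is an absolute constant $p_0$ with the following property. Let $K=n/d$ be sufficiently large. One can delete $\Omega(n)$ rows and rescale the others so that, simultaneously for all $f$, the relative change in $\|f\|_p$ is
\begin{enumerate}
\item[(a)] $O(K^{-1/2})$, for any $p\in[1,\infty]$;
\item[(b)] $O(K^{-1})$, if $p_0\le p<\infty$;
\item[(c)] $O_p(K^{-(2p+3)/4}\sqrt{\log K})$ with probability at least $1-K^{-d}$, if $p<\infty$;
\item[(d)] $O(K^{-2}\log K)$, if $p=\infty$ and all $\lambda_i=1$.
\end{enumerate}
In (c), the constant and the threshold for $K$ are bounded on bounded ranges of $p$. Elsewhere they are absolute. When $p=\infty$, no row is rescaled.
\end{lemma}

\begin{algorithm}[ht]
\caption{Coreset for Vandermonde regression}\label{alg:main}
\begin{algorithmic}[1]
\Require Nodes $t_i$, response $\bb$, number of columns $d$, exponent $p$, accuracy $\eps$
\Ensure An $\eps$-coreset with $O(d/\eps)$ rows
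\State Put the input in general position and sort the nodes.
\While{more than $Cd/\eps^2$ rows remain}
\State Apply Lemma~\ref{lem:round}(a).
\EndWhile
\While{more than $Cd/\eps$ rows remain}
\State Apply Lemma~\ref{lem:round}(c), (b) or (d), according as $p<p_0$, $p_0\le p<\infty$ or $p=\infty$.
\EndWhile
\State \Return the remaining rows and their weights.
\end{algorithmic}
\end{algorithm}

All four parts of Lemma~\ref{lem:round} rest on one structural statement.

\begin{definition}[Patch]\label{def:patch}
A \emph{patch} consists of a set $J$ of $k$ rows, nondecreasing points $u_i\in[0,1]$, numbers $0<|\alpha_i|\le1$ and $|\beta_i|\le1$, and a step function $\kappa\ge1$ with $\int_0^1\kappa=O(1)$. For every $f$ we require a piecewise polynomial $\phi\in C^1[0,1]$, a number $s_J$ and an \emph{amplitude} $A_J$ such that
\begin{equation}\label{eq:patch}
f_i=k^{-1/p}\big(\alpha_i\phi(u_i)+s_J\beta_i\big)\quad(i\in J),\qquad
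|\phi|,|\phi'|,|s_J|\le A_J,\qquad|\phi''|\le A_J\kappa .
\end{equation}
The patch has \emph{order $r$} if $J$ splits into $O_r(k^{1/8})$ \emph{runs} of consecutive rows with the following property. On each run, the vector $(\phi(u_i))_i$ is within $O_r(k^{-r/8})A_J$, coordinatewise, of a subspace of dimension at most $r$ that does not depend on $f$.
\end{definition}

\begin{lemma}[Localization]\label{lem:local}
For any $r$ there are $\Theta(d)$ disjoint patches of order $r$ and common size $k=\Theta(K)$ such that, for every $f$,
\begin{equation}\label{eq:amp}
\|(A_J)_J\|_p\le C\|f\|_p\qquad\text{and}\qquad|s_J|\le Cd^{-1/p}\|f\|_p\quad\text{for each }J.
\end{equation}
The constants in this statement do not depend on $p$ or $r$.
\end{lemma}
\begin{proof}
\emph{The multipliers.} Choose $x_0<\dots<x_d$, distinct from the nodes, so that the intervals $I_j=(x_{j-1},x_j)$ split the rows into blocks of size $\lfloor K\rfloor$ or $\lceil K\rceil$. Let $j(i)$ be the block of row $i$. Define
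\[
\theta_j(t)=\frac1{t-x_j}-\frac1{t-x_{j-1}},\qquad R_j(t)=\theta_j(t)\prod_{l=0}^d(t-x_l)\in\cP_d,\qquad\psi_{ji}=\frac{R_j(t_i)}{R_{j(i)}(t_i)} .
\]
Outside $I_j$ we have $\theta_j(t)=\int_{I_j}(t-x)^{-2}dx$. Inside $I_j$ we have $-\theta_j(t)=\int_{\R\setminus I_j}(t-x)^{-2}dx$. Since the intervals are disjoint,
\begin{equation}\label{eq:unity}
\psi_{j(i),i}=1,\qquad\sum_{j\ne j(i)}|\psi_{ji}|\le1 .
\end{equation}

\emph{The Euclidean norm.} Let $\bM$ be the $n\times4d$ matrix that acts on $F=(g_1,g_2)\in\cP_{2d}^2$ by
\[
(\bM F)_i=\lambda_i\,\frac{g_1(t_i)+b_ig_2(t_i)}{R_{j(i)}(t_i)} .
\]
It has full column rank. Take $w$ from Lemma~\ref{lem:lewis}, and give $\cP_{2d}^2$ the Euclidean norm $\|F\|=\|\bM F\|_w$. For $f=(q,s)$ put $F_j=(R_jq,R_js)$, so that $(\bM F_j)_i=\psi_{ji}f_i$. Let $W_j=\sum_iw_i|\psi_{ji}|$. By \eqref{eq:unity}, $\sum_jW_j=O(d)$.

For $2\le p<\infty$, H\"older's inequality and $|\psi_{ji}|\le1$ give
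\[
\|F_j\|^2\le W_j^{1-2/p}\Big(\sum_i|\psi_{ji}||f_i|^p\Big)^{2/p}.
\]
For $p=\infty$ we have $\|F_j\|^2\le W_j\|f\|_\infty^2$. For $p<2$, Lemma~\ref{lem:lewis} gives $\|F_j\|^2\le\|\bM F_j\|_p^p(C\|F_j\|)^{2-p}$, so $\|F_j\|^p=O(\sum_i|\psi_{ji}||f_i|^p)$. In every case, \eqref{eq:unity} shows that over the blocks with $W_j=O(1)$,
\begin{equation}\label{eq:Fj}
\big\|(\|F_j\|)_j\big\|_p=O(\|f\|_p).
\end{equation}

\emph{The curve.} Let $v_1(t),v_2(t)$ represent the functionals $F\mapsto g_1(t)$ and $F\mapsto g_2(t)$. They are independent, and they are polynomials in $t$ of degree less than $2d$. Let $P(t)$ be the projection onto the line in their span that is orthogonal to $v_2(t)$. This is a rational curve of degree $O(d)$ and Frobenius norm one.

Let $\mathbf m_i$ represent $F\mapsto(\bM F)_i$. By Lemma~\ref{lem:lewis}, $\|\mathbf m_i\|\le Cw_i^{1/p}$. The vector $P(t_i)\mathbf m_i$ is nonzero, and $\mathbf m_i-P(t_i)\mathbf m_i$ is a multiple of $v_2(t_i)$. Since $\ip{v_2(t_i)}{F_j}=sR_j(t_i)$, every row $i$ of block $j$ satisfies
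\begin{equation}\label{eq:split}
f_i=\ip{P(t_i)\mathbf m_i}{F_j}+s\tilde b_i,\qquad|s\tilde b_i|\le Cw_i^{1/p}\|F_j\|,
\end{equation}
where $\tilde b_i$ does not depend on $f$.

\emph{The patches.} By Lemma~\ref{lem:curve} and Markov's inequality, at least half of the blocks have the following three properties. First, $W_j=O(1)$. Second, the polygon through the points $P(t_i)$ has length and total turning $O(1)$. Third, the block splits into $O_r(K^{1/8})$ runs, on each of which $P(t_i)$ is within $O_r(K^{-r/8})$ of a subspace of dimension at most $r$.

In such a block, half of the rows have $w_i=O(1/K)$. Among them, $k=\Theta(K)$ lie on one stretch of the polygon of length at most $1/2$. These rows form $J$, and $u_i$ is arc length along the stretch.

Next we round the corners. On an edge of length $h$ from $P(t_i)$, with unit direction $T$ and next direction $T^+$, set
\[
X(u_i+h\tau)=P(t_i)+h\tau T+h\tau^2(\tau-1)(T^+-T)\quad(0\le\tau\le1),\qquad\kappa=1+\|T^+-T\|/h .
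\]
Edges of length zero are skipped, and the last edge is continued linearly with $\kappa=1$. Then $X$ is $C^1$, $X(u_i)=P(t_i)$, $\|X\|+\|X'\|=O(1)$, $\|X''\|\le4\kappa$ and $\int\kappa=O(1)$.

Let $e$ be a unit vector in the range of $X(0)$. Then $\|P(t_i)e\|\ge1/2$ on the stretch. Since $P(t_i)$ has rank one, $P(t_i)\mathbf m_i=C'k^{-1/p}\alpha_iP(t_i)e$ with $0<|\alpha_i|\le1$. Put $B_J=\max_{i\in J}|\tilde b_i|$ and
\[
\phi(u)=C'\ip{X(u)e}{F_j},\qquad\beta_i=\tilde b_i/B_J,\qquad s_J=sk^{1/p}B_J,\qquad A_J=C''\|F_j\|,
\]
with $\beta_i=0$ if $B_J=0$. By \eqref{eq:split} this is a patch of order $r$, and \eqref{eq:Fj} gives the first bound in \eqref{eq:amp}. Finally, keep the half of the patches with the smallest $B_J$, rounding up. Each kept patch satisfies $|s_J|\le|s_{J'}|\le A_{J'}$ for $\Omega(d)$ patches $J'$. This gives the second bound.
\end{proof}

For parts (a) and (b) we use the following coordinates. Each pair $(\alpha_i,\beta_i)$ equals $\gamma_i(1,y_i)$ or $\gamma_i(y_i,1)$, with $|\gamma_i|,|y_i|\le1$. We modify only the rows of the more common type, of which there are at least $k/2$. With $z_i=(u_i,y_i)\in[0,1]\times[-1,1]$, they satisfy
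\begin{equation}\label{eq:chart}
f_i=k^{-1/p}\gamma_i\varphi(z_i),\qquad\text{where }\varphi(u,y)=\phi(u)+s_Jy\ \text{ or }\ \varphi(u,y)=y\phi(u)+s_J .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:round}(a)]
Cut the rectangle into at most $k/4$ cells of diameter $O(k^{-1/2})$. Form at least $k/8$ disjoint pairs of rows within cells. In a pair with $|\gamma_i|\ge|\gamma_{i'}|$, delete row $i'$ and multiply row $i$ by $\|(1,\gamma_{i'}/\gamma_i)\|_p$. This has the same effect on the norm as moving $z_{i'}$ to $z_i$. These moves change $(f_i)_{i\in J}$ by $O(k^{-1/2}A_J)$ in $\ell_p$. Now apply \eqref{eq:amp} and the triangle inequality.
\end{proof}

For part (b), fix an absolute constant $L$ such that $\|(A_J/L)_J\|_p\le\|f\|_p/2$.

\begin{lemma}\label{lem:largep}
Let $p<\infty$ and $k$ exceed suitable absolute constants. In time $\poly(k)$ one can reweight a patch so that at least $k/4$ rows vanish and, for every $f$, the quantity $\sum_{i\in J}|f_i|^p+(A_J/L)^p$ changes by a factor $e^{\pm O(p/k)}$.
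\end{lemma}
\begin{proof}
Normalize $A_J=L$. Let $\mu=k^{-1}\sum_i|\gamma_i|^p\delta_{z_i}$, summed over the rows in \eqref{eq:chart}. Its mass is at most one. Put $\eta=C_0/k$. We will list $O(1/\eta)$ functions that do not depend on $f$, and for large $C_0$ there are at most $k/4$ of them. Carath\'eodory's theorem then gives a nonnegative measure $\nu$ on at most $k/4$ of these rows with the same integrals as $\mu$. It suffices to prove that
\[
T'=e^{\pm O(p\eta)}T,\qquad\text{where }T=1+\int|\varphi|^pd\mu,\quad T'=1+\int|\varphi|^pd\nu .
\]

\emph{Cells.} Set $\sigma^2=\max(\eta,1/p)$, $\vartheta=p\sigma^2\ge1$ and $N=\sigma/\sqrt\eta\ge1$. Let $\rho''=\kappa$ with $\rho(0)=\rho'(0)=0$, and let $U(u,y)=\rho(u)+y^2/2$. Cut the $u$-axis into intervals with $\Delta u\,\Delta\rho'=\sigma^2$, and the $y$-axis into intervals of length $\sigma$. The last interval on each axis may be smaller. Then $\Delta u\le\sigma$, and by Cauchy--Schwarz there are $O(\sigma^{-2})$ product cells. We ignore cells without mass. Let $z_c$ be the lower left corner of a cell $c$, and let $|c-c'|$ be the $\ell_\infty$ distance between cell indices.

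The \emph{$l$-refinement} of a cell cuts its $u$-side at the $l$-quantiles of both $du$ and $\kappa\,du$, and its $y$-side into $l$ equal parts. It has at most $2l^2$ pieces, and none if $l=0$. Call a function $g$ \emph{regular} if $\nabla g$, $g_{uy}$, $g_{yy}$ and $g_{uu}/\kappa$ are $O(1)$. A regular function is within $O(\sigma^2/l^2)$ of its tangent plane on each piece. The function $\varphi$ is regular.

\emph{Few cells matter for each slope.} Let $\Xi$ be a $\sigma$-net of a sufficiently large disc of constant radius, with $|\Xi|=O(\sigma^{-2})$. For $\xi\in\Xi$ and a constant $C_1$ chosen below, define
\[
E_{c\xi}(z)=\exp\big(p\ip{\xi-\nabla U(z_c)}{z}-pC_1U(z)\big),\qquad W_{c\xi}(c')=\int_{c'}E_{c\xi}\,d\mu .
\]
If $|c-c'|=R\ge1$, then
\[
\frac{W_{c\xi}(c')}{W_{c\xi}(c)}\cdot\frac{W_{c'\xi}(c)}{W_{c'\xi}(c')}\ge\inf_{z\in c,\,z'\in c'}e^{p\ip{\nabla U(z_{c'})-\nabla U(z_c)}{z'-z}}\ge e^{\vartheta(R-1)^2}.
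\]
For the last step, both coordinates contribute nonnegatively. One of them spans $R-1$ full intervals and so contributes at least $(R-1)^2\sigma^2$, by Cauchy--Schwarz.

Say that $c'$ \emph{beats} $c$ if $W_{c\xi}(c')\ge e^{\vartheta(R-1)^2/2}W_{c\xi}(c)$. Of any two cells, one beats the other. Let $R_\xi(c)$ be the largest distance from $c$ to a cell that beats it, or zero if there is none. The cells with $R_\xi(c)\le R$ are within distance $R$ of each other, so there are at most $(R+1)^2$ of them.

\emph{The list.} For a constant $R_0$ chosen below, we preserve the integrals of
\begin{enumerate}
\item[(i)] $1,u,y$ on each piece of the $\lceil N\rceil$-refinement of each cell;
\item[(ii)] $E_{c\xi},uE_{c\xi},yE_{c\xi}$ on each piece of the $\lfloor Ne^{R_0-R_\xi(c)}\rfloor$-refinement of $c$, for all $c,\xi$;
\item[(iii)] $\sum_ce^{-R_\xi(c)}\mathbf 1_cE_{c\xi}/W_{c\xi}(c)$, for each $\xi$.
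\end{enumerate}
There are $O(N^2\sigma^{-2})=O(1/\eta)$ functions. The integral in (iii) is $O(1)$, so
\begin{equation}\label{eq:over}
\int_cE_{c\xi}\,d\nu\le O(e^{R_\xi(c)})\int_cE_{c\xi}\,d\mu .
\end{equation}

\emph{A weighted estimate.} Let $h=\log\max(|\varphi|,1/4)$. The function $x\mapsto\log\max(|x|,1/4)$ is $4$-Lipschitz and becomes convex when $8x^2$ is added. Hence $H=h+C_1U$ is convex for a large absolute $C_1$. Call a cell \emph{large} if $|\varphi|>1/4$ on its closure. On large cells $H$ is regular. On the other cells $|\varphi|\le1/2$, because $\sigma$ is small.

For a large cell $c$, choose $\xi$ within $\sigma$ of $\nabla H(z_c)+\nabla U(z_c)$ and write $R(c)=R_\xi(c)$. On the whole rectangle, $e^{ph}$ is a constant multiple of $E_{c\xi}e^\chi$, where
\[
\chi(z)=p\big(H(z)-H(z_c)-\ip{\xi-\nabla U(z_c)}{z-z_c}\big).
\]
Regularity gives $|\chi|=O(\vartheta)$ on $c$. Convexity gives $\chi\ge-O(\vartheta(1+R))$ on cells at distance $R$. So some cell $c'$ at distance $R=R(c)$ satisfies
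\[
\int_ce^{ph}d\mu\le e^{O(\vartheta(1+R))-\vartheta(R-1)^2/2}\int_{c'}e^{ph}d\mu .
\]
Each $c'$ has at most $8R+1$ cells at distance $R$, and $\int e^{ph}d\mu\le T$. Summing gives
\begin{equation}\label{eq:key}
\sum_{c\text{ large}}e^{3\vartheta R(c)}\int_c|\varphi|^pd\mu\le e^{C_2\vartheta}\,T,
\end{equation}
where $C_2$ does not depend on $R_0$. Take $R_0=C_2+1$.

\emph{The error.} Cells that are not large contribute at most one to $T$ and to $T'$. Thus \eqref{eq:over} and \eqref{eq:key} give $T'\le e^{O(\vartheta)}T$. Large cells with $R(c)>R_0$ contribute at most $T/2$ to $T$. On the remaining large cells, (ii) preserves $\int_cE_{c\xi}$. Hence also $T\le e^{O(\vartheta)}T'$. This proves the claim whenever $p\eta$ is at least a constant.

Now let $p\eta\le1$, so that $\vartheta=1$ and $N^{-2}=p\eta$. On a large cell, $|\chi_u|=O(p(\Delta\rho'+\sigma))$ and $|\chi_y|=O(p\sigma)$. On a piece of its $l$-refinement, $\chi$ therefore varies by $O(1/l)$, and it is within $O(l^{-2})$ of an affine function. Hence $e^\chi$ is also within $O(l^{-2})$ of an affine function. It follows that
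\[
\Big|\int_c|\varphi|^pd(\nu-\mu)\Big|\le O(N^{-2}e^{3R(c)})\int_c|\varphi|^pd\mu .
\]
Here we use (ii) when the refinement is nonempty. When it is empty, we use \eqref{eq:over} and $N<e^{R(c)}$. On cells that are not large, $|\varphi|^p$ is regular uniformly in $p$, since $p^22^{-p}=O(1)$. By (i), their total error is $O(\eta)$. With \eqref{eq:key} we obtain $|T'-T|=O(p\eta)T$, which settles the case of small $p\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}(b)]
Apply Lemma~\ref{lem:largep} to each patch. Let $\|f\|_p^p=1$, and let $Z$ be its new value. With $a=\sum_J(A_J/L)^p$ and $x=O(p/k)$, we have $e^{-x}(1+a)\le Z+a\le e^x(1+a)$. Since $a\le2^{-p}\le e^{-x}$, this gives $e^{-2x}\le Z\le e^{2x}$. Take $p$th roots.
\end{proof}

Parts (c) and (d) are proved in Section~\ref{sec:fixed}. They also take $\poly(k)$ time per patch. We next bound the cost of finding the patches, using two known facts \cite{Pan01}. Products with Vandermonde matrices, their transposes and Cauchy matrices of order $n$ take $O(n\log^2n)$ operations. The same bound holds for linear systems and determinants of positive definite matrices with constant displacement rank.

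\begin{lemma}\label{lem:time}
The patches of Lemma~\ref{lem:local} can be found in time $O(n\log^3n)$ if runs are not required, and in time $O(n\log^3n)+d\poly(K)$ otherwise.
\end{lemma}
\begin{proof}
In the monomial basis, the Gram matrix $G$ of a row rescaling of $\bM$ consists of four Hankel blocks. Their entries are transposed Vandermonde products. If $Z$ shifts coordinates within each block, then $GZ^\top-ZG$ is supported on two rows and two columns, and
\[
Z^\top G^{-1}-G^{-1}Z=G^{-1}(GZ^\top-ZG)G^{-1}.
\]
So $O(1)$ linear solves express $(t-t')\ip{v_a(t)}{v_{a'}(t')}$, for $a,a'\in\{1,2\}$, as a sum of $O(1)$ products of univariate polynomials of degree at most $2d$. This is the Christoffel--Darboux formula, and diagonal values follow by differentiation.

Thus any $O(n)$ of these inner products cost $O(n\log^2n)$ time. They determine the leverage scores, the lengths and angles of the polygon, and the data $u_i,\alpha_i,\beta_i,\kappa$. The numbers $W_j$ need one Cauchy product. Lemma~\ref{lem:lewis} costs a further factor $O(\log n)$.

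To find runs, perform $r$ steps of Gram--Schmidt with pivoting on each interval of rows in each block. The largest residual is within a factor $2^{r+1}$ of the best possible for a subspace of dimension $r$ \cite{BCDDPW11}. Dynamic programming then finds the fewest admissible runs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the upper bounds in Theorem~\ref{thm:tight}]
The number of rows falls geometrically. So the total error in each loop of Algorithm~\ref{alg:main} is within a constant factor of the bound for its last round, and it is at most $\eps/4$ when $C$ is large. The failure probabilities sum to at most $100^{-d}$ for the same reason. The first loop needs no runs and costs $O(n\log^3n)$. In the second loop $K=O(\eps^{-2})$, so its additional cost is $d\poly(1/\eps)$.

For Theorem~\ref{thm:tight}, use part (c) or (d) in the second loop, and stop when its error bound reaches a small multiple of $\eps$. For even $p$, the vectors $(f_i^p)_i$ lie in the span of $O(p^2d)$ vectors $(t_i^ab_i^l)_i$. Carath\'eodory's theorem then gives an exact coreset of that size.
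\end{proof}

\section{\texorpdfstring{$\ell_p$}{Lp} Regression for a Fixed Exponent}\label{sec:fixed}
We begin with finite $p$, and constants may now depend on $p$. Put $\Delta=k^{-(2p+3)/4}$. The factor $|s_J|^p$ in the next lemma is what prevents a loss of $\log d$ in the union bound.

\begin{lemma}\label{lem:space}
Fix $c_0>0$, and let $J$ be a patch of order $r=8\lceil p+2\rceil$ with $k$ large. In time $\poly(k)$ one can build a subspace $V\subset\R^J$ of dimension at most $c_0k$ such that, for every $f$,
\[
(|f_i|^p)_{i\in J}\in V+e_1+e_2,\qquad\|e_1\|_1=O(\Delta A_J^p),\qquad\|e_2\|_2^2=O(\Delta^2A_J^p|s_J|^p).
\]
\end{lemma}
\begin{proof}
\emph{Reductions.} Normalize $A_J=1$ and write $s=s_J$. An error of $O(k^{-p-2})$ in each number $k|f_i|^p$ is \emph{negligible}, and we place it in $e_1$. We may assume that $|s|\ge k^{-p-2}$. Otherwise we replace $s$ by $k^{-p-2}$ at negligible cost. The resulting $e_2$ satisfies $\|e_2\|_1\le\sqrt k\|e_2\|_2=O(\Delta)$ and can join $e_1$.

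Put $y_i=\beta_i/\alpha_i$, so that $k|f_i|^p=|\alpha_i|^p|\phi(u_i)+sy_i|^p$. On the rows with $|y_i|>k^{p+2}$, the single vector $(|\beta_i|^p)_i$ gives negligible error. Assign every other row to the class $Y$, where $Y$ is the least power of two with $Y\ge\max(1,|y_i|)$. In this class $|\alpha_i|\le2/Y$.

\emph{The space.} For each class $Y$ and each power of two $H\in[k^{-p-2}/2,1]$, set
\[
T=\min(1/H,k^{5/6}),\qquad z_i=Hy_i/Y\in[-1/T,1/T],\qquad\Lambda=C_1(YT)^{1/(50(p+3))}\le k^{1/8}.
\]
For each dyadic interval $I\subset[0,1]$ of length $\ell\ge1/(2T)$, cut $I\times[-1/T,1/T]$ into $N\times N$ equal cells, where $N=\lceil\sqrt{k\ell/\Lambda}\rceil\ge k^{1/50}$. If a cell $c$ contains $k_c\ge1$ points $(u_i,z_i)$ of the class, cut it into $N_c\times N_c$ equal subcells, where $N_c=\lceil\sqrt{k_c/\Lambda}\rceil$. A \emph{group} consists of the rows of the class in one subcell and one run.

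For each group, $V$ contains all vectors supported on it that equal $|\alpha_i|^p$ times a polynomial of degree at most $D=\lceil51(p+2)\rceil$. The variables of the polynomial are $z_i$ and the $i$th coordinates of a basis for the subspace of the run. This takes $O(1)$ dimensions per group.

For fixed $Y,H,\ell$ there are $O(k/\Lambda)$ subcells. A vertical line meets $O(N+\sqrt{Nk})=O(k^{3/4})$ of them. So the boundaries between runs add only $O(k^{7/8})=O(k/\Lambda)$ groups. There are $O(\log2T)$ values of $\ell$, and $O(\log k)$ values of $H$ with $T=k^{5/6}$. Summing over $Y$ and $H$ gives $\dim V=O(k/C_1)$, which is at most $c_0k$ for large $C_1$.

\emph{One interval.} Given $f$ and $Y$, use the largest $H\le\min(1,|s|Y)$. Then $\phi(u_i)+sy_i=\varphi(u_i,z_i)$, where $\varphi=\phi(u)+\theta z$ and $\theta=sY/H$.

Suppose first that $|s|Y>8$. Then $T=1$, $|z_i|\ge1/2$ and $|\alpha_i\theta|\le2$. Use $I=[0,1]$. On each group, $\varphi/\theta$ has modulus at least $1/4$ and varies by $O(1/N)$. Replace $\phi(u_i)$ by its approximation on the run and expand $|x|^p$ to degree $D$. The error is negligible.

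Otherwise $1\le|\theta|\le8$. Partition $[0,1]$ into the maximal dyadic intervals $I$ with $|I|\sup_I|\phi'|\le1/T$. They have length at least $1/(2T)$. Over $I$, the function $\varphi$ varies by at most $\delta=17/(TN)$ on a cell, and by at most $\delta/N_c$ on a subcell. The approximation on a run changes it by a negligible amount, which is smaller than $\delta/N_c$. Let $M_c=\inf_c|\varphi|$. By Taylor's theorem, $|\varphi|^p$ is approximated on each group by one of our polynomials with error
\begin{equation}\label{eq:taylor}
O\big((\delta/N_c)^p\,(1+M_c/\delta)^{p-D-1}\big).
\end{equation}
If the values on the group are within $O(\delta/N_c)$ of zero, we use the zero polynomial instead.

If $|\phi|\ge9/T$ throughout $I$, then $M_c/\delta\ge N/17$ and \eqref{eq:taylor} is negligible. Otherwise call $I$ \emph{critical}, and note that $|\phi|\le10/T$ on it. In each of the $N$ columns of cells, $\varphi$ moves by at least $2/(TN)$ from one cell to the next. Hence $\sum_c(1+M_c/\delta)^{-2}=O(1)$ in each column. Also $k_cN_c^{-2p}\le\Lambda$, because $p\ge1$. So the squares of the errors over a critical interval of length $\ell$ sum to
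\begin{equation}\label{eq:interval}
O(N\Lambda\delta^{2p})=O\big(\Lambda^{p+1/2}T^{-2p}(k\ell)^{1/2-p}\big).
\end{equation}

\emph{Summation.} We claim that there are $O(T\ell)$ critical intervals of length $\ell$. This is clear for $\ell=1$. For $\ell<1$, the parent of $I$ has $\sup|\phi'|>1/(2T\ell)$. So either $\int\kappa\ge1/(4T\ell)$ on the parent, or $|\phi'|\ge1/(4T\ell)$ throughout $I$. The first case occurs $O(T\ell)$ times. For the second, let $\bar\phi$ be $\phi$ truncated to $[-10/T,10/T]$. Integration by parts gives
\[
\int_{|\phi|\le10/T}(\phi')^2=\int_0^1\phi'\,d\bar\phi=O(1/T).
\]
Each interval of the second kind contributes at least $1/(16T^2\ell)$ to this integral, which proves the claim.

The number of intervals is also at most $1/\ell$, hence $O(T^{3/4}\ell^{1/2})$. Sum \eqref{eq:interval} over all critical intervals and restore the factor $k^{-2}|\alpha_i|^{2p}$. The squared error of the class is
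\[
O\big(\Delta^2Y^{-2p}\Lambda^{p+1/2}T^{-p-1/4}\log2T\big)=O\big(\Delta^2(YT)^{-p-1/5}\big).
\]
If $T=1/H$, then $YT\ge1/|s|$, so this is $O(\Delta^2|s|^pY^{-1/5})$. These classes form $e_2$. If $T=k^{5/6}$, it is $O(\Delta^2/(kY))$, so the error has $\ell_1$ norm $O(\Delta Y^{-1/2})$. These classes join $e_1$. Both bounds are summable over $Y$.
\end{proof}

\begin{lemma}[Partial coloring, after \cite{Rot17}]\label{lem:color}
There is an absolute $c_0>0$ such that the following holds for large $k$. If $V\subset\R^k$ has dimension at most $c_0k$, there is a random $\chi\in[-1,1]^k\cap V^\perp$ with at least $c_0k/2$ coordinates equal to $-1$, and with $\E e^{\ip\chi x}\le4e^{\|x\|_2^2/2}$ for all $x$.
\end{lemma}
\begin{proof}
Let $\chi$ be the point of $[-1,1]^k\cap V^\perp$ nearest to a standard Gaussian vector $G$. It is an odd $1$-Lipschitz function of $G$, so Gaussian concentration gives $\E e^{\ip\chi x}\le e^{\|x\|_2^2/2}$.

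Let $S$ be the set of coordinates equal to $\pm1$. Dropping the inactive constraints shows that $\|G-\chi\|_2$ is at most the norm of the projection of $G$ onto $V+\R^S$. For small $c_0$, the chi-square tail bound makes this norm less than $\sqrt{k/10}$ for all $|S|<c_0k$ at once, with probability $1-o(1)$. But the distance from $G$ to the cube exceeds $\sqrt{k/10}$ with probability $1-o(1)$. So $|S|\ge c_0k$ with probability at least $1/2$. Condition on this event, and negate $\chi$ if necessary. Each of these two steps costs a factor two.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}(c)]
Independently in each patch, take $V$ and $\chi$ from the last two lemmas and multiply $\lambda_i^p$ by $1+\chi_i$. Fix $f$ with $\|f\|_p=1$. By \eqref{eq:amp}, the vectors $e_1$ change $\|f\|_p^p$ by $O(\Delta)$, and $\sum_J\|e_2\|_2^2=O(\Delta^2/d)$. There are at most $d$ patches, so
\[
\Pr\Big[\Big|\sum_J\ip{\chi}{e_2}\Big|>x\Delta\Big]\le2\cdot4^d\,e^{-\Omega(dx^2)} .
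\]
Take $x=C\sqrt{\log k}$ and a union bound over a $\Delta$-net of the unit sphere with at most $(3/\Delta)^{d+1}$ points. The new norm is at most twice the old one, so the estimate extends from the net to the sphere.

Convex programming finds $\chi$ to accuracy $k^{-p-2}$ in time $\poly(k)$. We round the coordinates within that distance of $-1$ to $-1$. This adds only $O(k^{-p-2})$ to the error.
\end{proof}

We turn to $p=\infty$. The improvement over part (b) comes from the fact that the rows are unweighted.

\begin{proof}[Proof of Lemma~\ref{lem:round}(d)]
Apply \eqref{eq:patch} to the constant polynomial. This gives $1=\alpha_i\phi_1(u_i)$, where $\phi_1$ has amplitude $O(1)$. Thus $|\phi_1(u_i)|\ge1$. Restrict to an interval of small constant length that contains $\Omega(k)$ rows. On it $|\phi_1|\ge1/2$. Scale $f$ so that $\|f\|_\infty$ is a small constant. With $\Phi=\phi/\phi_1$ and $s=s_J$, we then have
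\[
f_i=\Phi(u_i)+s\beta_i,\qquad|\Phi'|,|s|\le1,\qquad|\Phi''|\le\kappa=\rho''.
\]
We will select $O(\delta^{-1}\sqrt{\log(1/\delta)})$ of these rows that preserve $\max_if_i$ up to $O(\delta^2)$ whenever $s\ge0$. Repeating the selection for $-\beta$ handles $\max_i|f_i|$ for all $s$. The choice $\delta=C\sqrt{\log k}/k$ then deletes $\Omega(k)$ rows with the required error.

Cut the interval into $O(1/\delta)$ columns with $\Delta u\le\Delta\rho'\le\delta$. In each column $\Phi$ is affine up to $O(\delta^2)$. Keep the first and last row of each column. This suffices when $s<\delta^2$.

Let $a\in[\delta^2/2,1]$ be a power of two. Call $g\in[-1/a,1/a]$ an \emph{$a$-slope at row $i$} if
\[
\beta_j+g(u_j-u_i)-a^{-1}\big(\rho(u_j)-\rho(u_i)-\rho'(u_i)(u_j-u_i)\big)\le\beta_i\qquad\text{for all }j .
\]
Let $G_c(a)$ be the convex hull of the $a$-slopes at the rows of column $c$. These intervals grow as $a$ decreases. If $g,g'$ are $a$-slopes at rows with $u_i<u_{i'}$, adding the two inequalities gives $ag+\rho'(u_i)\le ag'+\rho'(u_{i'})$. Hence $\sum_ca|G_c(a)|=O(1)$. Let $\mu_c$ be the measure with density $\sum_aa\mathbf 1_{G_c(a)}$, and let $M_c$ be its mass. Then $\sum_cM_c=O(\log(1/\delta))$.

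Let $j(g)$ maximize $\beta_j+gu_j$ in column $c$. The point $u_{j(g)}$ is nondecreasing in $g$. Put $l_c=1+\lfloor\sqrt{M_c/\delta}\rfloor$. Cut the $g$-axis into $O(l_c)$ intervals of $\mu_c$-mass at most $M_c/l_c$, on each of which $u_{j(g)}$ varies by at most $\delta/l_c$. In each interval that meets some $G_c(a)$, choose $g'\in G_c(a)$ with $a$ as large as possible, and keep row $j(g')$. By Cauchy--Schwarz, $\sum_cl_c=O(\delta^{-1}\sqrt{\log(1/\delta)})$.

Now let $a\le s<2a$, and let $f$ attain its maximum at row $i$ of column $c$. Then $g=\Phi'(u_i)/s$ is an $a$-slope at $i$. The slope $g'$ chosen in the same interval also lies in $G_c(a)$, so $a|g-g'|\le M_c/l_c$. Therefore
\[
f_i-f_{j(g')}\le s\,|g-g'|\,|u_{j(g)}-u_{j(g')}|+O(\delta^2)\le2M_c\delta/l_c^2+O(\delta^2)=O(\delta^2).\qedhere
\]
\end{proof}

\section{Lower Bounds for Vandermonde Regression}
At least $d$ rows are needed when there are $d$ distinct nodes, which settles even $p$. The other bounds use copies of an instance $(t_i,b_i)_i$ of quadratic regression. In each case the columns $1,t,t^2,b$ will be independent.

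Let $h=\lfloor d/3\rfloor$. The \emph{direct sum} of $h$ copies has residuals $q_j(t_i)+sb_i$, with independent quadratics $q_1,\dots,q_h$ and a common scalar $s$. To realize it, place copy $j$ at the nodes $j+\eta t_i$. For $l=0,1,2$, Hermite interpolation gives $q_{jl}\in\cP_{3h}$ that equals $(t-j)^l+O((t-j)^3)$ near $j$ and has triple zeros at the other centers. Then
\[
\eta^{-l}q_{jl}(j'+\eta t_i)=\mathbf1_{j=j'}\,t_i^l+O(\eta).
\]
By Lemma~\ref{lem:stable}, for small $\eta$ every $\eps$-coreset of this Vandermonde instance is a $2\eps$-coreset of the direct sum. So it suffices to prove lower bounds for direct sums. For finite $p$, rational weights on the terms $|f_i|^p$ can be simulated by repeating rows.

\begin{lemma}\label{lem:lbuniform}
For small $\eps$ and all finite $p\ge p(d,\eps)$, we have $m_p(d,\eps)=\Omega(d/\eps)$.
\end{lemma}
\begin{proof}
Take a grid of $k=\Theta(1/\eps)$ points $(t_i,b_i)$ in $[0,1]\times[1/10,1/5]$, and let $a_i$ be the unit vector in the direction $(1,t_i,b_i)$. With spacing $C\sqrt\eps$ we have $0\le\ip{a_i}{a_{i'}}\le1-20\eps$ for $i\ne i'$. Repeat row $i$ exactly $\lceil(2/\|(1,t_i,b_i)\|_2)^p\rceil$ times.

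After equal rows are merged, there are $hk$ rows, and they tend to the rows $2a_i$ as $p\to\infty$. Also $(hk)^{1/p}\to1$. So for large $p$, a $2\eps$-coreset gives a weighted $3\eps$-coreset in $\ell_\infty$ for the direct sum of the rows $a_i$.

Test with $q_j(t)=a_{i1}+a_{i2}t$ and $s=a_{i3}$, setting the other quadratics to zero. Row $i$ of copy $j$ has residual one, and every other residual is at most $1-20\eps$. Hence all weights are at most $1+3\eps$. Since $(1+3\eps)(1-20\eps)<1-3\eps$, none of the $hk$ rows can be omitted.
\end{proof}

\begin{lemma}\label{lem:lbinfty}
For small $\eps$, we have $m_\infty(d,\eps)=\Omega(d\sqrt{\eps^{-1}\log(1/\eps)})$.
\end{lemma}
\begin{proof}
Put $\gamma=20\eps$, $H=\lfloor\log_{10}(1/\gamma)\rfloor$ and $L=\sqrt{\gamma H}$. For $0\le a<\lfloor1/(4L)\rfloor$ and $0\le l\le H$, take the node $t_{al}=4La+lL/H$ with response $-10^{l-H}$. Given $a$ and $l\ge1$, test one copy with
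\[
q(t)=3-(t-4La-2L)^2,\qquad s=\gamma10^{H-l}\le1,
\]
and set the other quadratics to zero. The residuals lie in $[1,3]$ in this copy and in $[-1,0]$ in the others.

Along cluster $a$, consecutive values of $q$ increase by between $2\gamma$ and $4\gamma$. On the other clusters $q\le q(t_{a0})$. The residual at $t_{al}$ is $q(t_{al})-\gamma$. At earlier nodes and in other clusters it is at most $q(t_{al})-2\gamma$. At $t_{a,l+j}$ with $j\ge1$, it is at most $q(t_{al})+(4j-10^j)\gamma$. So the residual at $t_{al}$ exceeds all others in absolute value by at least $\gamma$.

Testing with a constant shows that all weights in a $2\eps$-coreset are at most $1+2\eps$. Since $\gamma>12\eps$, the row $t_{al}$ must be kept. Each copy therefore needs $\Omega(H/L)=\Omega(\sqrt{H/\gamma})$ rows.
\end{proof}

It remains to treat finite $p$ that is not an even integer. For a quadratic $q$, let $\|q\|$ be the sum of the absolute values of its coefficients.

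\begin{lemma}\label{lem:parabola}
Let $p\in[1,\infty)$ not be an even integer, let $N$ be large, and put $k=N^2$. There are rational weights $w\in[1,2]^{N\times N}$ with the following property. For every $w'$ with at most $k/2$ nonzero entries, the function
\[
E(q)=\sum_{i,j=1}^N(w'_{ij}-w_{ij})\,|q(i/N)-j/N|^p
\]
satisfies $|E(q)-E(0)|\ge\eta k(1+\|q\|)^p$ for some quadratic $q$, where $\eta=c_pN^{-p-3/2}\sqrt{\log N}$.
\end{lemma}
\begin{proof}
\emph{Test vectors.} Let $\psi_0$ be a derivative of order $\lceil p\rceil+3$ of a smooth bump on $[-1,1]$, scaled so that $\max|\psi_0|=1$. Put $\psi(x)=\psi_0(x/\zeta)$ for a small constant $\zeta<1/4$. Define
\[
Q(i)=x_0+x_1i+x_2i^2/N,\qquad v_{ij}=N^{-1/2}\psi(Q(i)-j).
\]
Here $x_0$ is uniform on $[-4N,4N]$, the variables $x_1,x_2$ have a fixed smooth density supported in $[-1,1]$, and all three are independent. Note that $\|v\|_2\le1$. Let $\cK$ be the set of $X\in\R^k$ with $|\ip vX|\le1$ for all these $v$.

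\emph{Second moment.} Let $\Sigma=\E vv^\top$, and let $\psi^*$ be the autocorrelation of $\psi$. It is even, has integral zero, is supported in $[-2\zeta,2\zeta]$, and satisfies $|\psi^*|\le\psi^*(0)=\Theta(\zeta)$. Integrating over $x_0$ gives
\[
8k\,\Sigma_{ij,i'j'}=\E\,\psi^*\big(x_1(i-i')+x_2(i^2-i'^2)/N-(j-j')\big).
\]
For $i=i'$ this is $\psi^*(0)\mathbf1_{j=j'}$. For $|i-i'|=l\ge1$, it vanishes unless $|j-j'|\le3l+1$. It is also $O(\zeta^4/l^3)$, because $\psi^*$ annihilates the first order Taylor polynomial of the density of $x_1$. Thus the off-diagonal entries in a row have absolute sum $O(\zeta^4)$. For small $\zeta$ we obtain $\Sigma\succeq cI/k$. In particular, $\cK$ lies in a ball of radius $O(N)$.

\emph{Fourth moment.} For independent $v,v'$ we have $|\ip v{v'}|\le M/N$, where $M$ counts the indices $i$ with $|Q(i)-Q'(i)|\le1$. The coefficient vector $(x_0,x_1,x_2/N)$ has density $O(1)$, and so does that of $Q-Q'$. The set $\{|Q-Q'|\le1\}$ is a union of at most two intervals. If $M\ge l\ge8$, it contains one of $O(N/l)$ fixed intervals of length $l/8$. The quadratics bounded by one on such an interval have volume $O(l^{-3})$. Hence $\Pr[M\ge l]=O(N/l^4)$, and
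\begin{equation}\label{eq:fourth}
\E\ip v{v'}^4=O(N^{-3}\log N).
\end{equation}

\emph{The width of $\cK$.} Let $g\in\R$ and $G\in\R^k$ be independent standard Gaussians. Put $\tau=\sqrt{\log N}$ and
\[
\theta(x)=\frac{\operatorname{sign}(x)\mathbf1_{|x|>\tau}}{\E\,|g|\mathbf1_{|g|>\tau}},\qquad
Z(G)=\E_{v,g}\Big[\theta\Big(\ip Gv+g\sqrt{1-\|v\|_2^2}\Big)\,v\Big].
\]
Then $\E g\theta(g)=1$, $\E|\theta(g)|\le1/\tau$ and $\E\theta(g)^2=O(\sqrt N)$. By the definition of $\cK$, we have $\E\sup_{X\in\cK}\ip ZX\le1/\tau$.

Expand the odd function $\theta$ in orthonormal Hermite polynomials, with coefficients $\theta_l$. The linear term contributes exactly $\Sigma G$ to $Z$. By Hermite orthogonality and \eqref{eq:fourth},
\[
\E\|Z-\Sigma G\|_2^2=\sum_{l\ge3}\theta_l^2\,\E\ip v{v'}^{l+1}\le\E\theta(g)^2\cdot\E\ip v{v'}^4=O(N^{-5/2}\log N).
\]
Since $\cK$ has radius $O(N)$, it follows that $\E\sup_{X\in\cK}\ip{\Sigma G}X=O(1/\tau)$. The vector $\Sigma G$ is distributed as $cG/k$ plus an independent centered Gaussian. Jensen's inequality therefore gives
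\[
\E\sup_{X\in\cK}\ip GX=O(k/\tau).
\]

\emph{The weights.} By Urysohn's inequality, the projection of $\cK$ onto any $l=\lceil k/2\rceil$ coordinates has volume at most $(C/\tau)^l$. Consider the set of $w\in[1,2]^k$ such that $w'-w\in c'\tau\cK$ for some $w'$ with at most $k/2$ nonzero entries. Each such $w$ projects into the projection of $c'\tau\cK$ on some $l$ coordinates. So this set has volume at most $2^k(Cc')^l$, which is less than one for small $c'$. The set is closed, so we can choose a rational $w$ outside it. For every sparse $w'$ there is then a test vector with $|\ip v{w'-w}|>c'\tau$.

\emph{From test vectors to residuals.} Away from the origin, the Fourier transform of $|x|^p$ is $C_p|\xi|^{-p-1}$, where $C_p=-2\Gamma(p+1)\sin(\pi p/2)\ne0$. Define $\Psi$ by $\widehat\Psi=C_p^{-1}|\xi|^{p+1}\widehat\psi$. By our choice of $\psi$, we have $\Psi(x)=O((1+|x|)^{-\lceil p\rceil-4})$, and the moments of $\Psi$ up to order $\lceil p\rceil+1$ vanish. The difference $\Psi*|\cdot|^p-\psi$ has Fourier transform supported at the origin and tends to zero at infinity. So it is zero.

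With $q_x(t)=(x_0-x)/N+x_1t+x_2t^2$, and using $\int\Psi=0$, we obtain
\[
\ip v{w'-w}=N^{p-1/2}\int\Psi(x)\big(E(q_x)-E(0)\big)\,dx .
\]
Here $\|q_x\|\le6+|x|$. If the conclusion failed, the right side would be $O(\eta N^{p+3/2})=O(c_p\tau)$ for every $v$. This is a contradiction when $c_p$ is small.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:tight}]
By Lemmas~\ref{lem:lbuniform} and \ref{lem:lbinfty}, only the first case remains. Take the direct sum of $h$ copies of the weighted grid in Lemma~\ref{lem:parabola}. Suppose that it has a $2\eps$-coreset with fewer than $hk/4$ rows. Then at least $h/2$ copies retain at most $k/2$ points each. Apply the lemma to each of them, obtaining error functions $E_j$ and quadratics $q_j$. On a set $\mathcal J$ of at least $h/4$ copies, the differences $E_j(q_j)-E_j(0)$ have the same sign.

Compare two tests with $s=-1$. The first uses $q_j$ on $\mathcal J$ and zero elsewhere, and the second uses zero everywhere. Put $R=k\sum_{j\in\mathcal J}(1+\|q_j\|)^p\ge hk/4$. Both tests have $\|f\|_p^p=O(R)$, so the coreset errs by $O(\eps R)$ on each. But the two errors differ by at least $\eta R$. Hence $\eta\le C\eps$.

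Taking the largest $N$ with $\eta>C\eps$ therefore gives
\[
m_p(d,\eps)\ge hN^2/4=\Omega_p\big(d\,(\eps^{-2}\log(1/\eps))^{2/(2p+3)}\big).\qedhere
\]
\end{proof}

\section{Applications to Polynomial Meshes}
A compact set $E\subset\R$ has an \emph{optimal polynomial mesh} if, for each $d$, the supremum norm on $E$ of every $q\in\cP_d$ is controlled up to a constant by its values at $O(d)$ fixed points of $E$. The classical argument with Fekete points gives $O(d\log d)$ points. Pinasco and Venuti \cite{PV26} obtain $O_E(d)$ points when $E$ is uniformly perfect. No hypothesis on $E$ is needed, and the constant can be taken absolute.

\begin{corollary}
Every nonempty compact $E\subset\R$ contains a set $Y$ of at most $Cd$ points such that $\max_E|q|\le2\max_Y|q|$ for all $q\in\cP_d$. Here $C$ is an absolute constant.
\end{corollary}
\begin{proof}
The restrictions of $\cP_d$ to $E$ form a finite-dimensional space. So there is a finite $E_0\subset E$ on which every $q$ attains at least $3/4$ of its supremum norm. Apply Theorem~\ref{thm:main} to these nodes with $p=\infty$, $\bb=0$ and $\eps=1/3$. For $p=\infty$ the algorithm only deletes rows, and the remaining nodes form $Y$.
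\end{proof}

\end{document}
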